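\documentclass[leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\VP}{\vec{\mathcal{P}}}
\newcommand{\G}{\Gamma}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\da}{\partial^\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\ksh}{k^\sharp}
\newcommand{\Cloc}{C^m_{\mathrm{loc}}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\ri}{ri}
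\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Smooth Selection by Averaging over Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fefferman's solution of Whitney's extension problem for $C^m$ was extended to convex constraints by Jiang, Luli and O'Neill. They showed that the bundle of a closed, regular, $(C_w,1)$-convex shape field has a $C^m$ section exactly when no fiber becomes empty under iterated Glaeser refinement.

We give a short proof of their theorem, including the norm estimate and the bound on the number of refinements. Like the original proof, ours starts from the finiteness principle of Fefferman, Israel and Luli, but we need that principle only for finite sets. The stratification, the modulus of continuity and the Whitney decomposition all disappear. In their place we smooth a bounded field of jets at every scale and average the results, with weights supplied by Mazur's theorem.
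\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m\ge0$ and $n,d\ge1$, and give $\R^d$ the maximum norm. Let $\Cloc$ be the space of $m$ times continuously differentiable maps $F:\Rn\to\R^d$, and let $C^m$ be the Banach space of those for which
\[
\norm{F}:=\max_{|\alpha|\le m}\ \sup_{x\in\Rn}|\da F(x)|<\infty .
\]
The model problem is the following.

\begin{problem}[Smooth Selection]\label{prob}
Given $E\subset\Rn$ and closed convex sets $K(x)\subset\R^d$ for $x\in E$, decide whether some $F\in\Cloc$ satisfies $F(x)\in K(x)$ for all $x\in E$.
\end{problem}

When $d=1$ and each $K(x)$ is a point, this is Whitney's extension problem \cite{W34}. Allowing half-lines as well, we get the problem of nonnegative extension.

The answer is phrased in terms of jets. Let $\VP$ be the space of $\R^d$-valued polynomials on $\Rn$ of degree at most $m$, and put $D=\dim\VP$. The Taylor polynomial of degree $m$ of a scalar or vector function $F$ at $x$ is denoted by $J_xF$. For $P\in\VP$ and $r>0$, set
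\[
|P|_{x,r}=\max_{|\alpha|\le m}r^{|\alpha|-m}|\da P(x)|,\qquad |P|_x=|P|_{x,1}.
\]
A \underline{field} on $S\subset\Rn$ is a family $\bP=(P^x)_{x\in S}$ of elements of $\VP$; an example is $J_SF=(J_xF)_{x\in S}$. Its seminorm and norm are
\[
[\bP]=\sup_{x\ne y}|P^x-P^y|_{x,|x-y|},\qquad
\norm{\bP}=\max\Big\{[\bP],\ \sup_x|P^x|_x\Big\}.
\]
The field is \underline{bounded} if $\norm\bP<\infty$.

A \underline{bundle} over $E$ is a family $H=(H(x))_{x\in E}$ of possibly empty subsets of $\VP$, its \underline{fibers}. It is \underline{convex} if all its fibers are convex. A field is \underline{in $H$} if $P^x\in H(x)$ wherever it is defined. A \underline{section} of $H$ is an $F\in\Cloc$ with $J_EF$ in $H$.

Fix an integer $\ksh\ge1$, and call a set with at most $\ksh$ points a \underline{$\ksh$-set}. The \underline{Glaeser refinement} $\tilde H$ of $H$ is defined as follows. A polynomial $P\in H(x)$ belongs to $\tilde H(x)$ if for every $\eps>0$ there is $\delta>0$ such that, for every $\ksh$-set $S\subset E\cap B(x,\delta)$,
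\begin{equation}\label{GR}
\text{some field $\bP$ on $S\cup\{x\}$ is in $H$ and has $P^x=P$, $[\bP]\le\eps$.}
\end{equation}
We put $H_0=H$ and $H_{l+1}=\tilde H_l$. The bundle is \underline{Glaeser stable} if $\tilde H=H$.

A \underline{shape field} on $E$ is a family of possibly empty convex sets $\G(x,M)\subset\VP$, for $x\in E$ and $M\ge0$, that increase with $M$. It is \underline{closed} if all these sets are closed. Its bundle has fibers $\G(x)=\bigcup_M\G(x,M)$. We define
\begin{equation}\label{norm}
\norm\G=\inf\left\{M:\ \begin{matrix}\text{every $\ksh$-set $S\subset E$ carries a field $\bP$ with}\\ [\bP]\le M\text{ and }P^x\in\G(x,M)\text{ for all }x\in S\end{matrix}\right\}.
\end{equation}
Regular and $(C_w,1)$-convex shape fields are defined in Section \ref{sec:app}.

Refinements of this kind go back to Glaeser \cite{G58} and to Bierstone, Milman and Paw{\l}ucki \cite{BMP03}. Fefferman \cite{F06} used them to solve Whitney's problem, and Fefferman and Luli \cite{FL14} treated vector-valued functions. In those papers the fibers are affine. For convex constraints on finite sets, Fefferman, Israel and Luli \cite{FIL16} proved a finiteness principle. The passage to infinite sets is due to Jiang, Luli and O'Neill \cite[Theorems 1.5 and 1.6]{JLO22}, whose two main theorems we reprove. In both statements, $\ksh$ is any integer that is at least a certain $k_0=k_0(m,n,d)$.

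\begin{theorem}[Qualitative Main Theorem]\label{thm:qual}
Let $\G$ be a closed, regular, $(C_w,1)$-convex shape field on a closed set $E\subset\Rn$. After at most $2D+1$ Glaeser refinements, $(\G(x))_{x\in E}$ becomes a Glaeser stable bundle $(\G^*(x))_{x\in E}$. The original bundle has a section if and only if every $\G^*(x)$ is nonempty.
\end{theorem}

We regard $\G^*$ as a shape field by setting $\G^*(x,M)=\G^*(x)\cap\G(x,M)$.

\begin{theorem}[Quantitative Main Theorem]\label{thm:quant}
Suppose in addition that $E$ is compact and that every $\G^*(x)$ is nonempty. Then $\norm{\G^*}<\infty$, and for each $M>\norm{\G^*}$ there is $F\in C^m$ with
\[
\norm F\le CM\quad\text{and}\quad J_xF\in\G(x,CM)\ \text{ for all }x\in E .
\]
The constant $C$ depends only on $m,n,d,C_w$.
\end{theorem}

The choice $M=2\norm{\G^*}$ gives the estimate of \cite{JLO22}, with the full norm in place of the seminorm and with no restriction on the diameter of $E$. If $\norm{\G^*}=0$, then \ref{R1} below and closedness show that $F=0$ works for every $M>0$. One cannot ask for more in that case, since the hypotheses allow $\G(x,0)$ to be empty. For unbounded $E$ a section need not be bounded, as the constraints $F(j)=j$ on $\Z$ show.

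Let us recall how the existence of a section is proved in \cite{F06,JLO22}. The $\delta$ in \eqref{GR} depends on $x$ and $P$ in an uncontrolled way, and most of the effort goes into making it uniform.
\begin{enumerate}
\item The set $E$ is divided into strata according to the dimensions of the fibers.
\item On the lowest stratum, Helly's theorem and compactness give a uniform $\delta$. A clustering argument turns this into a modulus of continuity $\omega$.
\item A finiteness principle for $C^{m,\omega}$ solves the problem on that stratum.
\item The complement is cut into Whitney cubes, on which one argues by induction on the number of strata.
\end{enumerate}

We never make $\delta$ uniform. Our proof has three steps.
\begin{enumerate}
\item The finiteness principle gives a bounded field with values in the closures of the fibers. A countable convex combination of such fields moves the values into the fibers themselves. Each $x\in E$ then has one jet $P^x$ and one radius $\delta(x)>0$.
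\item Patching these jets on a grid of mesh $1/\nu$ gives functions $F_\nu$ that are uniformly bounded in $C^m$. The function $F_\nu$ is nearly a section, except near points where $\delta(x)$ is at most comparable to $1/\nu$. Each point is exceptional for only finitely many $\nu$. By Mazur's theorem, some convex combination of the $F_\nu$ is nearly a section on all of $E$.
\item We subtract this combination, repeat, and sum a geometric series.
\end{enumerate}

The one deep result that we quote for Theorems \ref{thm:qual} and \ref{thm:quant} is the finiteness principle of \cite{FIL16} for scalar functions on finite sets (Theorem \ref{thm:FIL}). The proof in \cite{JLO22} also takes this principle as given, in a version for $C^{m,\omega}$ and arbitrary sets. No result of \cite{JLO22} is assumed here.

Several ideas are borrowed. The countable convex combination in step (1) is Michael's construction of inside points \cite[\S5]{M56}. Step (3) follows the proof of his selection theorem; compare \cite{FK13} for the case $m=0$. Our proof of termination condenses that of \cite[\S3]{JLO22}, which builds on \cite{G58,BMP03,F06}. The sources of the auxiliary lemmas are given where they appear. What is new, as far as we know, is step (2), together with the observation that steps (1) and (2) make strata unnecessary.

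Section \ref{sec:app} gives the remaining definitions and the application to Problem \ref{prob}, and Section \ref{sec:term} proves termination. Sections \ref{sec:fp} and \ref{sec:prelim} are preparatory. Steps (1), (2) and (3) occupy Sections \ref{sec:ri}, \ref{sec:avg} and \ref{sec:main}. Section \ref{sec:k} shows that $\ksh=2^D$ is allowed, as in \cite{JLO22}. For further uses of Glaeser refinement, see \cite{LO23,DIZ26}.

Throughout, $C,C_0,C_1$ denote constants that depend only on $m,n,d,C_w$. The value of $C$ may change from line to line.

\section{Applications}\label{sec:app}

We first complete the hypotheses of the main theorems, following \cite{JLO22,FIL16}.

\begin{definition}
A shape field on a compact set $E$ is \underline{regular} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $P\in\G(x,M)$, then $|P|_x\le M$.
\item\label{R2} For all $M\ge0$ and $\eps>0$ there is $\delta>0$ with this property. If $x,y\in E$, $0<|x-y|\le\delta$, and a field $\bP$ on $\{x,y\}$ has $[\bP]\le\delta$, $P^x\in\G(x,M)$ and $P^y\in\G(y)$, then $P^y\in\G(y,M+\eps)$.
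\item\label{R3} For all $M\ge0$ and $\eps>0$ there is $\delta>0$ with this property. If $x\in E$, $P\in\G(x,M)$, $P'\in\G(x)$ and $|P-P'|_x<\delta$, then $P'\in\G(x,M+\eps)$.
\end{enumerate}
On a closed set, we require regularity on each compact subset.
\end{definition}

\begin{definition}\label{def:convex}
A shape field is \underline{$(C_w,1)$-convex} if
\begin{equation}\label{comb}
J_x(Q_1^2P_1+Q_2^2P_2)
\end{equation}
belongs to $\G(x,C_wM)$ whenever $x\in E$, $0<\delta\le1$, $P_1,P_2\in\G(x,M)$,
\begin{equation}\label{close}
|P_1-P_2|_{x,\delta}\le M,
\end{equation}
and $Q_1,Q_2$ are real polynomials of degree at most $m$ with $J_x(Q_1^2+Q_2^2)=1$ and $|\da Q_i(x)|\le\delta^{-|\alpha|}$ for $|\alpha|\le m$.
\end{definition}

We also need a version without constants. A bundle $H$ is \underline{jet-convex} if \eqref{comb} belongs to $H(x)$ whenever $P_1,P_2\in H(x)$ and $J_x(Q_1^2+Q_2^2)=1$. Taking the $Q_i$ constant, we see that such a bundle is convex. Its \underline{standard shape field} is
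\[
H(x,M)=\{P\in H(x):|P|_x\le M\}.
\]

\begin{lemma}\label{lem:standard}
The bundle of a $(C_w,1)$-convex shape field is jet-convex. The standard shape field of a jet-convex bundle is regular and $(C,1)$-convex, with $C=C(m,n)$.
\end{lemma}

\begin{proof}
If $J_x(Q_1^2+Q_2^2)=1$, then $|Q_i(x)|\le1$. So the bounds on $Q_i$ in Definition \ref{def:convex} hold for some small $\delta$. Given $P_1,P_2\in\G(x)$, the other conditions then hold for large $M$. This proves the first assertion.

For a standard shape field, \ref{R1} and \ref{R3} are immediate. In the setting of \ref{R2} with $\delta\le1$, we have $|P^y|_y\le|P^x|_y+\delta\le(1+C\delta)M+\delta$, which suffices. Finally, \eqref{comb} equals $P_2+J_x(Q_1^2(P_1-P_2))$. By the Leibniz rule, the last term has norm $|\cdot|_x\le|\cdot|_{x,\delta}\le CM$.
\end{proof}

Thus Theorems \ref{thm:qual} and \ref{thm:quant} apply to every jet-convex bundle with closed fibers. For Problem \ref{prob}, put $K(x)=\R^d$ on $\overline E\setminus E$ and take $H(x)=\{P:P(x)\in K(x)\}$ over $\overline E$. A selection exists if and only if no fiber of $H_{2D+1}$ is empty. Cosets of submodules are also closed and jet-convex, so the criteria of \cite{F06,FL14} for the existence of a section are included.

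\section{Termination Lemma}\label{sec:term}

\begin{lemma}[Termination of Glaeser Refinement]\label{lem:term}
If $H$ is a convex bundle over any set $E$, then $H_l=H_{2D+1}$ for all $l\ge2D+1$.
\end{lemma}

Since $[\,\cdot\,]$ is a seminorm, every $H_l$ is convex. Put $H_\infty(x)=\bigcap_lH_l(x)$, and fix a Euclidean norm on $\VP$. Note that if $\eps$ is small and $\delta\le1$, then all the values of the field in \eqref{GR} are close to $P$.

\begin{lemma}\label{lem:closure}
Let $U\subset E$ be relatively open and let $B\subset\VP$ be open. Suppose that $H_l(y)\cap B\subset\overline{H_{l+1}(y)}$ for all $y\in U$. Then $H_{l+1}(y)\cap B\subset H_\infty(y)$ for all $y\in U$.
\end{lemma}

\begin{proof}
Let $x\in U$ and $P\in H_{l+1}(x)\cap B$. For small $\eps$ and $\delta$, the fields in $H_l$ given by \eqref{GR} are defined on subsets of $U$ and take values in $B$. Replace each of the finitely many $P^y$, $y\neq x$, by a sufficiently close element of $H_{l+1}(y)$. The new field is in $H_{l+1}$ and has seminorm at most $2\eps$. Hence $P\in H_{l+2}(x)$. In particular the hypothesis holds with $l+1$ in place of $l$, and we may repeat.
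\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:term}]
We prove the following by induction on $j=0,\dots,D$. The case $j=D$ is the lemma.
\begin{quote}
If $P$ is in the relative interior of a $(D-j)$-dimensional simplex $\Delta\subset H_{2j+1}(x)$, then $P\in H_\infty(x)$.
\end{quote}
Apply \eqref{GR} to the vertices of $\Delta$. For $y\in E$ near $x$, we find a $(D-j)$-dimensional simplex $\Delta_y\subset H_{2j}(y)$ whose vertices tend to those of $\Delta$ as $y\to x$. The barycentric coordinates of the orthogonal projection of a point onto the affine hull of a simplex depend continuously on the point and the vertices. They are positive for $P$ and $\Delta$. So there are an open ball $B\ni P$ and a relatively open set $U\ni x$ such that
\begin{equation}\label{simplex}
B\cap\aff\Delta_y\subset\Delta_y\subset H_{2j}(y)\quad\text{for all }y\in U.
\end{equation}

If $j=0$, this says that $B\subset H_0(y)$ for all $y\in U$. Using constant fields in \eqref{GR}, we get $B\subset H_l(y)$ for all $l$ and all $y\in U$.

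Let $j\ge1$ and $y\in U$. If $\dim H_{2j-1}(y)>D-j$, the induction hypothesis puts the relative interior of $H_{2j-1}(y)$ inside $H_\infty(y)$. Otherwise $H_{2j-1}(y)\subset\aff\Delta_y$, and \eqref{simplex} applies. In both cases $H_{2j-1}(y)\cap B\subset\overline{H_{2j}(y)}$. Lemma \ref{lem:closure} now gives $P\in H_\infty(x)$.
\end{proof}

\section{Finiteness principle for shape fields}\label{sec:fp}

Let $\pi_xP$ be the Taylor polynomial of degree $m-1$ of $P$ at $x$, with $\pi_x=0$ if $m=0$. For a field, write $\pi\bP=(\pi_xP^x)_x$. We use three standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} (Taylor) If the $m$-th derivatives of $F$ are bounded by $A$ on a convex set containing $S$, then $[J_SF]\le CA$. Also $[J_{B(x,\delta)}F]\to0$ as $\delta\to0$, for every $F\in\Cloc$.
\item\label{T2} (Whitney; see \cite[Chapter VI]{St70}) Every field $\bP$ on a finite set $S$ equals $J_SF$ for some $F\in C^m$ with $\norm F\le C\norm\bP$.
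\item\label{T3} If $\pi\bP=0$, then $\norm\bP\le C\sup_x|P^x|_x$. Indeed, each $P^x$ is then homogeneous of degree $m$ about $x$.
\end{enumerate}

The next result is the finiteness principle for shape fields \cite[Section III.1]{FIL16}, stated for a unit cube. The smoothness exponent of that paper is our $m+1$.

\begin{theorem}[Fefferman--Israel--Luli]\label{thm:FIL}
For $m\ge0$ and $N\ge1$ there is $k_0=k_0(m,N)$ with the following property. Let $\widehat E$ be a nonempty finite subset of the interior of a unit cube $\widehat Q\subset\R^N$. For $z\in\widehat E$ and $M>0$, let $\Gh(z,M)$ be a convex set of real polynomials on $\R^N$ of degree at most $m$, increasing with $M$. Assume that $\Gh$ satisfies Definition \ref{def:convex} with \eqref{close} replaced by
\begin{equation}\label{close2}
|\partial^\gamma(P_1-P_2)(z)|\le M\delta^{m+1-|\gamma|}\quad\text{for }|\gamma|\le m.
\end{equation}
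Let $M_0>0$. Suppose that for each $S\subset\widehat E$ with $\#S\le k_0$ there are $P^z\in\Gh(z,M_0)$, $z\in S$, such that
\begin{equation}\label{FILhyp}
|\partial^\gamma(P^z-P^w)(z)|\le M_0|z-w|^{m+1-|\gamma|}\quad\text{for }z,w\in S,\ |\gamma|\le m .
\end{equation}
Then there is $\widehat F\in C^{m+1}(\widehat Q)$ whose derivatives of order $m+1$ are bounded by $C_*M_0$, and such that $J_z\widehat F\in\Gh(z,C_*M_0)$ for all $z\in\widehat E$. Here $C_*$ depends only on $m,N,C_w$.
\end{theorem}

We take $N=n+d$ and assume $\ksh\ge k_0$. The size of $\ksh$ matters only in the next lemma. Its proof uses the gradient trick of \cite{FL14}; see also \cite{JLO21}.

\begin{lemma}\label{lem:fp}
Let $E$ have diameter at most $1/2$. Let $\G$ be a $(C_w,1)$-convex shape field on $E$ that satisfies \ref{R1}, and let $M>\norm\G$. Then there is a field $\bP$ on $E$ with $\norm\bP\le CM$ and $P^x\in\overline{\G(x,CM)}$ for all $x\in E$.
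\end{lemma}

\begin{proof}
The sets $\overline{\G(x,CM)}$ are compact by \ref{R1}. By Tychonoff's theorem, we may therefore assume that $E$ is finite.

Use coordinates $(y,v)\in\Rn\times\R^d$, and let $\widehat E=E\times\{0\}$. For $L>0$, let $\Gh((x,0),L)$ consist of the real polynomials $\widehat P$ of degree at most $m$ such that
\[
\widehat P(\cdot,0)=0\quad\text{and}\quad\nabla_v\widehat P(\cdot,0)\in\pi_x\G(x,L).
\]
These sets are convex and increase with $L$.

To check the convexity condition of Theorem \ref{thm:FIL}, let $\widehat P_i,\widehat Q_i$ satisfy its hypotheses at $(x,0)$, with parameters $L$ and $\delta$. Choose $P_i\in\G(x,L)$ with $\pi_xP_i=\nabla_v\widehat P_i(\cdot,0)$, and put $Q_i=\widehat Q_i(\cdot,0)$. Then $|P_1-P_2|_{x,\delta}\le2L$, by \eqref{close2} for derivatives of order less than $m$ and by \ref{R1} for those of order $m$. Hence $P=J_x\sum_iQ_i^2P_i$ lies in $\G(x,2C_wL)$. The function $\sum_i\widehat Q_i^2\widehat P_i$ vanishes on $\{v=0\}$. Its $v$-gradient there is $\sum_iQ_i^2\,\pi_xP_i$, which agrees with $P$ to order $m-1$ at $x$. So its jet at $(x,0)$ lies in $\Gh((x,0),2C_wL)$, as required.

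Let $S\subset E$ have at most $k_0$ points, and take a field $\bP$ on $S$ as in \eqref{norm}. By \ref{R1} and \ref{T3}, $[\pi\bP]\le CM$. The polynomials $v\cdot(\pi_xP^x)(y)$ belong to $\Gh((x,0),M)$. They satisfy \eqref{FILhyp} with $M_0=CM$, because at $v=0$ only derivatives of order exactly one in $v$ can be nonzero.

Theorem \ref{thm:FIL} now gives $\widehat F$. Put $F=\nabla_v\widehat F(\cdot,0)$. The $m$-th derivatives of $F$ are bounded by $CM$ on a cube containing $E$. For each $x\in E$ there is $P^x\in\G(x,CM)$ with $\pi_xP^x=\pi_xJ_xF$. Apply \ref{T1} to $F$ and \ref{T3} to $\bP-J_EF$. Together with \ref{R1}, this gives $\norm\bP\le CM$.
\end{proof}

\section{Other Preliminaries}\label{sec:prelim}

It is convenient to express Glaeser refinement in terms of functions.

\begin{lemma}\label{lem:fn}
Let $H$ be a bundle, and let $F\in\Cloc$ satisfy $J_xF\in H(x)$ at a point $x\in E$. Then $J_xF\in\tilde H(x)$ if and only if for every $\eps>0$ there is $\delta>0$ such that every $\ksh$-set $S\subset E\cap B(x,\delta)$ admits $G\in C^m$ with
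\[
\norm G\le\eps,\qquad J_xG=0,\qquad J_y(F+G)\in H(y)\ \text{ for all }y\in S.
\]
\end{lemma}

\begin{proof}
Take $\delta\le1$ so small that $[J_{B(x,\delta)}F]\le\eps$. If $\bP$ is as in \eqref{GR} with $P=J_xF$, then $\bP-J_{S\cup\{x\}}F$ vanishes at $x$ and has seminorm at most $2\eps$. Its norm is therefore at most $2\eps$, and \ref{T2} gives $G$ with $\norm G\le C\eps$. Conversely, given $G$, the field $J_{S\cup\{x\}}(F+G)$ has seminorm at most $C\eps$.
\end{proof}

\begin{lemma}\label{lem:inherit}
Let $H$ be a bundle.
\begin{enumerate}[label=(\alph*)]
\item Every section of $H$ is a section of $\tilde H$.
\item If $H$ is Glaeser stable and $F\in\Cloc$, then $(H(x)-J_xF)_{x\in E}$ is Glaeser stable.
\item If $H$ is jet-convex, so is $\tilde H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate from Lemma \ref{lem:fn}. For (c), let $P_1,P_2\in\tilde H(x)$ and $J_x(Q_1^2+Q_2^2)=1$. Choose $\phi\in C_c^\infty(\Rn)$ that agrees near $x$ with a branch of $\arg(Q_1+iQ_2)$. Then $\theta_1=\cos\phi$ and $\theta_2=\sin\phi$ have the same jets at $x$ as $Q_1$ and $Q_2$. Let $G_1,G_2$ be the functions given by Lemma \ref{lem:fn} for $P_1,P_2$. By jet-convexity of $H$, the function $G=\theta_1^2G_1+\theta_2^2G_2$ serves for $F=\theta_1^2P_1+\theta_2^2P_2$, with $\eps$ multiplied by a constant that does not depend on $S$ or $\eps$. Hence $J_xF\in\tilde H(x)$.
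\end{proof}

The next lemma is the analogue for $m$-jets of \cite[Lemma 2]{FIL16}.

\begin{lemma}\label{lem:patch}
Let $\G$ be $(C_w,1)$-convex, $x\in E$ and $0<r\le1$. Let $\theta_1,\dots,\theta_N$ be smooth real functions with $\sum_i\theta_i^2=1$ near $x$ and $|\da\theta_i(x)|\le Ar^{-|\alpha|}$ for $|\alpha|\le m$. If $P_1,\dots,P_N\in\G(x,M)$ and $|P_i-P_j|_{x,r}\le M$ for all $i,j$, then
\[
J_x\sum_i\theta_i^2P_i\in\G(x,C'M),\qquad C'=C'(m,n,C_w,A,N).
\]
\end{lemma}

\begin{proof}
We may assume that $N\ge2$ and $\theta_N(x)^2\ge1/N$. For $i<N$, put
\[
\lambda_i=\theta_i(x)^2+\frac{\theta_N(x)^2}{N-1},\qquad a_i=\frac{\theta_i}{\sqrt{\lambda_i}},\qquad b_i=\sqrt{1-a_i^2}.
\]
Then $\sum_{i<N}\lambda_i=1$, and both $\lambda_i$ and $1-a_i(x)^2$ are at least $N^{-2}$. So $a_i,b_i$ are smooth near $x$, and $|\da a_i(x)|,|\da b_i(x)|\le(cr)^{-|\alpha|}$ for $|\alpha|\le m$, with $c=c(m,n,A,N)\in(0,1]$. Definition \ref{def:convex} with $\delta=cr$ gives
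\[
R_i:=J_x(a_i^2P_i+b_i^2P_N)\in\G(x,C_wc^{-m}M).
\]
The jet in question is the convex combination $\sum_{i<N}\lambda_iR_i$.
\end{proof}

Call a shape field on a compact set \underline{admissible} if it is regular and $(C_w,1)$-convex, and its bundle is Glaeser stable with nonempty fibers. We do not require it to be closed. By Lemma \ref{lem:standard}, the standard shape field of a Glaeser stable, jet-convex bundle with nonempty fibers is admissible, with $C_w=C(m,n)$.

\begin{lemma}\label{lem:local}
Let $\G$ be admissible, $M>0$, $P\in\G(x,M)$ and $\eps>0$. There is $\delta\in(0,1]$ such that every $\ksh$-set $S\subset E\cap B(x,\delta)$ admits $G\in C^m$ with
\[
\norm G\le\eps,\qquad J_xG=0,\qquad P+J_yG\in\G(y,2M)\ \text{ for all }y\in S.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:fn} with $F=P$ gives this with $\G(y)$ in place of $\G(y,2M)$. The field $J_{\{x,y\}}(P+G)$ equals $P$ at $x$ and has seminorm at most $C\eps$. So \ref{R2} applies once we decrease $\eps$ and $\delta$.
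\end{proof}

The following statement appears in \cite{F06,JLO22}.

\begin{lemma}[Finiteness Lemma]\label{lem:finite}
If $\G$ is admissible, then $\norm\G<\infty$.
\end{lemma}

\begin{proof}
At each $x\in E$, apply Lemma \ref{lem:local} with $\eps=1$ to some element of $\G(x)$. Finitely many of the resulting balls $B_i$ cover $E$; let $P_i$ be the corresponding polynomials. Choose $\theta_i\in C_c^\infty(B_i)$ with $\sum_i\theta_i^2=1$ near $E$. Given a $\ksh$-set $S\subset E$, take $G_i$ from Lemma \ref{lem:local} for $S\cap B_i$, and put $F=\sum_i\theta_i^2(P_i+G_i)$. Then $\norm F$ is bounded independently of $S$. By \ref{R1} and Lemma \ref{lem:patch} with $r=1$, we have $J_yF\in\G(y,M')$ for $y\in S$, with $M'$ independent of $S$. Use the field $J_SF$ in \eqref{norm}.
\end{proof}

\section{Convex Sets and Relative Interiors}\label{sec:ri}

In this section and the next, $E$ is a nonempty compact set of diameter at most $1/2$.

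Lemma \ref{lem:fp} gives values in the closures of the fibers, where \eqref{GR} may fail. We now correct this. We write $\ri K$ for the relative interior of a convex set $K$ in a finite-dimensional space, and use the following facts \cite[Theorems 6.1, 6.6 and 11.6]{R70}.
\begin{itemize}
\item If $p\in\overline K$, $q\in\ri K$ and $0<t\le1$, then $(1-t)p+tq\in\ri K$.
\item If $T$ is linear, then $T(\ri K)=\ri(TK)$.
\item If $p\in\overline K\setminus\ri K$, then some affine function vanishes at $p$, is nonnegative on $K$, and is not identically zero on $K$.
\end{itemize}

\begin{lemma}\label{lem:inside}
Let $H$ be a Glaeser stable, jet-convex bundle over $E$ with nonempty fibers. Then there is a bounded field $\bR$ on $E$ with $R^x\in\ri H(x)$ for all $x\in E$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of bounded fields on $E$ with $P^x\in\overline{H(x)}$ for all $x$. Given $x_0\in E$ and $P_0\in H(x_0)$, replace the fiber $H(x_0)$ by $\{P_0\}$. The new bundle is jet-convex. It is also Glaeser stable, since at $x\ne x_0$ we may take $\delta<|x-x_0|$. Apply Lemmas \ref{lem:finite} and \ref{lem:fp} to its standard shape field. We conclude that
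\begin{equation}\label{through}
\text{some $\bP\in\mathcal K$ has $P^{x_0}=P_0$.}
\end{equation}

If $\bP$ is bounded, then $[\pi\bP]<\infty$ by \ref{T3}. The values of $\pi\bP$ have degree less than $m$, so $\pi\bP$ is a continuous map from $E$ to $\VP$. The space $C(E,\VP)$ is separable. Hence there are $\bP_1,\bP_2,\ldots\in\mathcal K$ such that the $\pi\bP_j$ are uniformly dense in $\pi\mathcal K$. By \eqref{through}, for every $x\in E$ the points $\pi_xP_j^x$ form a dense subset of $\overline{\pi_xH(x)}$.

Choose $t_j>0$ with $\sum_jt_j=1$ and $\sum_jt_j\norm{\bP_j}<\infty$. Then $\bP=\sum_jt_j\bP_j$ belongs to $\mathcal K$. Fix $x\in E$. An affine function that is nonnegative on $\pi_xH(x)$ and vanishes at $\pi_xP^x$ must vanish at every $\pi_xP_j^x$. By density it vanishes on all of $\pi_xH(x)$. Therefore
\[
\pi_xP^x\in\ri\pi_xH(x)=\pi_x\ri H(x).
\]
Choose $R^x\in\ri H(x)$ with $\pi_xR^x=\pi_xP^x$. Moving $R^x$ along the segment toward $P^x$, we may arrange that $|R^x-P^x|_x\le1$. By \ref{T3}, the field $\bR-\bP$ is bounded, and hence so is $\bR$.
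\end{proof}

\begin{proposition}\label{prop:field}
Let $\G$ be admissible and $M>\norm\G$. Then there is a field $\bP$ on $E$ with $\norm\bP\le CM$ and $P^x\in\G(x,CM)$ for all $x\in E$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:fp} gives $\bP_0$ with $\norm{\bP_0}\le C_0M$ and $P_0^x\in\overline{\G(x,C_0M)}$. Take $\bR$ from Lemma \ref{lem:inside} for the bundle of $\G$, and put $\bP=(1-t)\bP_0+t\bR$ with $0<t<1$. Then $P^x\in\G(x)$ for all $x$, and $\norm{\bP-\bP_0}=t\norm{\bR-\bP_0}$. For small $t$ we get $\norm\bP\le(C_0+1)M$ and, by \ref{R3}, $P^x\in\G(x,(C_0+1)M)$ for all $x$.
\end{proof}

\section{Averaging over scales}\label{sec:avg}

This section contains the main step. We use Mazur's theorem in the following form.

\begin{lemma}\label{lem:mazur}
Let $\psi_\nu:E\to[0,1]$ be continuous functions that tend to $0$ pointwise, and let $\tau>0$. Then some finite convex combination of the $\psi_\nu$ is at most $\tau$ everywhere on $E$.
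\end{lemma}

\begin{proof}
By the Riesz representation theorem and dominated convergence, $\psi_\nu\to0$ weakly in $C(E)$. A convex set has the same weak and norm closures \cite[Theorem 3.12]{Ru91}.
\end{proof}

Fix $\theta\in C_c^\infty((-1,1)^n)$ with $\sum_{z\in\Z^n}\theta(y-z)^2=1$ for all $y\in\Rn$. For an integer $\nu\ge1$ and $z\in\Z^n$, put
\begin{equation}\label{grid}
r=1/\nu,\qquad\theta_z(y)=\theta(\nu y-z),\qquad U_z=rz+(-r,r)^n .
\end{equation}
Then $\supp\theta_z\subset U_z$ and $|\da\theta_z|\le Cr^{-|\alpha|}$ for $|\alpha|\le m$. Each point lies in at most $2^n$ of the cubes $U_z$.

\begin{proposition}\label{prop:approx}
Let $\G$ be admissible, $M>\norm\G$ and $\eps>0$. There is $F\in C^m$ with $\norm F\le CM$ such that every $\ksh$-set $S\subset E$ carries a field $\bP_S$ with
\[
\norm{\bP_S-J_SF}\le\eps\quad\text{and}\quad P_S^y\in\G(y,CM)\ \text{ for all }y\in S.
\]
The constant $C$ does not depend on $\eps$.
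\end{proposition}

\begin{proof}
After multiplying $M$ by a constant, Proposition \ref{prop:field} gives a field $\bP$ on $E$ with $\norm\bP\le M$ and $P^x\in\G(x,M)$. Fix $0<\eta\le M$. For $x\in E$, let $\delta(x)\in(0,1]$ be given by Lemma \ref{lem:local} for $P^x$ and $\eta$. No regularity of the function $\delta$ is needed.

\textbf{Smoothing at one scale.} Fix $\nu$, and let $I$ be the finite set of $z$ for which $U_z$ meets $E$. For $z\in I$, choose $x_z\in E\cap U_z$ with
\begin{equation}\label{greedy}
\delta(x_z)\ge\tfrac12\sup_{E\cap U_z}\delta .
\end{equation}
Suppose that functions $G_z\in\Cloc$ have $J_{x_z}G_z=0$ and $m$-th derivatives bounded by $A$. Then Taylor's theorem and the Leibniz rule give
\begin{equation}\label{leibniz}
|J_yG_z|_{y,r}\le CA\ \text{ for }y\in U_z,\qquad\Big\|\sum_{z\in I}\theta_z^2G_z\Big\|\le CA .
\end{equation}
By \ref{T2}, there is $W$ with $\norm W\le CM$ and $J_{x_z}W=P^{x_z}$ for all $z\in I$. Define
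\[
F_\nu=W+\sum_{z\in I}\theta_z^2\,(P^{x_z}-W).
\]
By \eqref{leibniz}, $\norm{F_\nu}\le CM$.

\textbf{The error at one scale.} Call $z\in I$ \underline{good} if $U_z\subset B(x_z,\delta(x_z))$, and \underline{bad} otherwise. Choose a continuous $\psi_\nu:\Rn\to[0,1]$ that equals $1$ on $\supp\theta_z$ for every bad $z$ and vanishes outside the union of the bad cubes $U_z$. If $y\in E$ lies in a bad cube $U_z$, then \eqref{greedy} gives $\delta(y)\le2\delta(x_z)\le4\sqrt n/\nu$. Hence
\begin{equation}\label{pointwise}
\psi_\nu(y)=0\quad\text{whenever }y\in E\text{ and }\nu>4\sqrt n/\delta(y).
\end{equation}
We claim that every $\ksh$-set $S\subset E$ carries a field $\bP_{S,\nu}$ with
\begin{equation}\label{error}
P_{S,\nu}^y\in\G(y,CM)\ \text{ for }y\in S,\qquad
\norm{\bP_{S,\nu}-J_SF_\nu}\le C\eta+CM\sum_{y\in S}\psi_\nu(y).
\end{equation}

If $S$ meets $\supp\theta_z$ for some bad $z$, then the last sum is at least $1$, and we take the restriction of $\bP$ to $S$.

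Otherwise, for each good $z$ let $G_z$ be given by Lemma \ref{lem:local} at $x_z$ for the set $S\cap U_z$. Put $G=\sum_{z\text{ good}}\theta_z^2G_z$ and $\bP_{S,\nu}=J_S(F_\nu+G)$. By \eqref{leibniz}, $\norm G\le C\eta$, which gives the estimate in \eqref{error}. Now fix $y\in S$. At most $2^n$ indices $z$ have $y\in\supp\theta_z$, and all of them are good. Summing over these indices, we have near $y$
\[
\sum_z\theta_z^2=1,\qquad F_\nu+G=\sum_z\theta_z^2\,(P^{x_z}+G_z).
\]
Each jet $P^{x_z}+J_yG_z$ lies in $\G(y,2M)$. By \eqref{leibniz} applied to $P^{x_z}+G_z-W$, each of these jets is within $CM$ of $J_yW$ in the norm $|\cdot|_{y,r}$. Lemma \ref{lem:patch} gives $J_y(F_\nu+G)\in\G(y,CM)$. This proves \eqref{error}.

\textbf{Averaging.} By \eqref{pointwise} and Lemma \ref{lem:mazur}, there are finitely many $\lambda_\nu\ge0$ with $\sum_\nu\lambda_\nu=1$ and
\[
\sum_\nu\lambda_\nu\psi_\nu\le\frac{\eta}{\ksh M}\quad\text{on }E.
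\]
Put $F=\sum_\nu\lambda_\nu F_\nu$ and $\bP_S=\sum_\nu\lambda_\nu\bP_{S,\nu}$. Then $\norm F\le CM$, and $P_S^y\in\G(y,CM)$ by convexity. Averaging \eqref{error} gives $\norm{\bP_S-J_SF}\le C\eta$. This is at most $\eps$ if $\eta$ was chosen small enough.
\end{proof}

\section{Main Proof}\label{sec:main}

We first remove the error in Proposition \ref{prop:approx} by iteration.

\begin{proposition}\label{prop:exact}
Let $\G$ be admissible on a nonempty compact set $E$ of diameter at most $1/2$, and let $M>\norm\G$. Then there is $F\in C^m$ with $\norm F\le CM$ and $J_xF\in\overline{\G(x,CM)}$ for all $x\in E$.
\end{proposition}

\begin{proof}
Let $C_1$ be the constant in Proposition \ref{prop:approx}, and let $0<\eps\le M$ be small. We construct $F_1,F_2,\ldots\in C^m$ such that
\begin{equation}\label{induct}
\begin{gathered}
\text{every $\ksh$-set $S\subset E$ carries a field $\bP$ in $(\G(x))_{x\in E}$}\\
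\text{with $\norm{\bP-J_SF_j}\le2^{-j}\eps$.}
\end{gathered}
\end{equation}
Proposition \ref{prop:approx} gives $F_1$, with $\norm{F_1}\le C_1M$ and with the values $P^x$ in $\G(x,C_1M)$.

Given $F_j$, consider the bundle $(\G(x)-J_xF_j)_{x\in E}$. It is jet-convex, because jet-convexity is invariant under translation of the fibers. It is Glaeser stable by Lemma \ref{lem:inherit}(b). So its standard shape field is admissible, with a convexity constant independent of $j$. By \eqref{induct}, this shape field has norm at most $2^{-j}\eps$. Apply Proposition \ref{prop:approx} to it, and add the resulting function to $F_j$. We obtain $F_{j+1}$ satisfying \eqref{induct}, with
\[
\norm{F_{j+1}-F_j}\le C2^{-j}\eps .
\]

The $F_j$ converge in $C^m$ to some $F$ with $\norm F\le CM$. Fix $x\in E$ and take $S=\{x\}$ in \eqref{induct}. We get $P_j\in\G(x)$ with $P_j\to J_xF$, $P_1\in\G(x,C_1M)$ and $|P_j-P_1|_x\le C\eps$. By \ref{R3}, if $\eps$ was chosen small enough, independently of $x$, then all the $P_j$ lie in $\G(x,(C_1+1)M)$. Hence $J_xF$ lies in the closure of this set.
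\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:qual} and \ref{thm:quant}]
Termination is Lemma \ref{lem:term}. If the bundle of $\G$ has a section, then no $\G^*(x)$ is empty, by Lemma \ref{lem:inherit}(a).

Conversely, suppose that no $\G^*(x)$ is empty. The bundle $(\G^*(x))_{x\in E}$ is jet-convex, by Lemmas \ref{lem:standard} and \ref{lem:inherit}(c). So the shape field $\G^*(x,M)=\G^*(x)\cap\G(x,M)$ is $(C_w,1)$-convex. It inherits \ref{R1}--\ref{R3} from $\G$. Its restriction to any compact subset of $E$ is therefore admissible, and has finite norm by Lemma \ref{lem:finite}.

Use the grid \eqref{grid} with $\nu=4n$, so that each $E_z=E\cap\overline{U_z}$ has diameter at most $1/2$. For each $z$ with $E_z\ne\emptyset$, choose $M_z>\norm{\G^*|_{E_z}}$ and apply Proposition \ref{prop:exact} to $\G^*|_{E_z}$. Since $\G$ is closed, we get $F_z\in C^m$ with
\[
\norm{F_z}\le CM_z\quad\text{and}\quad J_xF_z\in\G(x,CM_z)\ \text{ for all }x\in E_z.
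\]
The locally finite sum $F=\sum_z\theta_z^2F_z$ belongs to $\Cloc$. By Lemma \ref{lem:patch} with $r=1$,
\[
J_xF\in\G\big(x,\ C\max\{M_z:x\in U_z\}\big)\quad\text{for all }x\in E.
\]
Thus $F$ is a section, which proves Theorem \ref{thm:qual}.

If $E$ is compact and $M>\norm{\G^*}$, we may take every $M_z$ equal to $M$. Then $\norm F\le CM$ and $J_xF\in\G(x,CM)$ for all $x\in E$. This proves Theorem \ref{thm:quant}.
\end{proof}

\section{Improvement of \texorpdfstring{$k^\sharp$}{k\#}}\label{sec:k}

In \cite[\S11]{JLO22}, the value of $\ksh$ is lowered to $2^D$ by means of a result from \cite{JLO21}, whose scalar case is due to Shvartsman \cite{Shv08}. The same result applies here. Let $\overline D=d\binom{m+n-1}{n}$ be the dimension of $\pi_x\VP$, so that $\overline D<D$.

\begin{theorem}[{\cite[Theorem 1.4]{JLO21}}]\label{thm:weak}
Let $m\ge1$, let $S\subset\Rn$ be finite with diameter at most $1$, and let $A(x)\subset\pi_x\VP$ be convex for each $x\in S$. Suppose that for each $S'\subset S$ with $\#S'\le2^{\overline D}$ there is $F\in C^m$ with $\norm F\le1$ and $\pi_xJ_xF\in A(x)$ on $S'$. Then there is $F\in C^m$ with $\norm F\le\gamma(m,n,d,\#S)$ and $\pi_xJ_xF\in A(x)$ on $S$.
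\end{theorem}

\begin{theorem}
Theorems \ref{thm:qual} and \ref{thm:quant} hold for every $\ksh\ge2^{\overline D}$, and in particular for $\ksh=2^D$.
\end{theorem}

\begin{proof}
Only Lemma \ref{lem:fp} needs to be checked. If $m=0$, any choice of $P^x\in\G(x,M)$ will do. Let $m\ge1$, and let $S\subset E$ have at most $k_0$ points. Since $M>\norm\G$, \ref{R1} and \ref{T2} let us apply Theorem \ref{thm:weak}, after scaling, to $A(x)=\pi_x\G(x,M)$. We obtain $F$ with $\norm F\le CM$, and $P^x\in\G(x,M)$ with $\pi_xP^x=\pi_xJ_xF$ for $x\in S$. By \ref{T1} and \ref{T3}, this field has $[\bP]\le CM$. So the condition in \eqref{norm} holds for sets of $k_0$ points, with $CM$ in place of $M$. The proof of Lemma \ref{lem:fp} now applies unchanged.
\end{proof}

\end{document}
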